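\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\av}[1]{\mathrm{Av}(#1)}
\newcommand{\grid}{\mathrm{Grid}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\title{Partial Well Order for Arbitrary Grid Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the grid class of a matrix of permutation classes is partially well-ordered, with no restriction on the entries. The answer consists of a condition on the graph of the matrix and a condition on each entry separately. The main step is to show that a permutation class is labelled well quasi-ordered if and only if it remains partially well-ordered when two grid lines are drawn through each of its members. The number two is best possible. The proof identifies the only two obstructions to labelled well quasi-order: long pin sequences on a fixed grid, and monotone grid classes whose graphs are long paths.
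\end{abstract}

\section{Introduction}

A quasi-order is \emph{partially well-ordered} (pwo), or well quasi-ordered, if every infinite sequence $x_1,x_2,\ldots$ in it has $x_i\leq x_j$ for some $i<j$. For finite structures under containment, this says that there is no infinite antichain. The property is easily lost when classes of structures are combined. A more robust one is \emph{labelled well quasi-order} (lwqo), which asks that the class remain pwo when the points of its members carry labels from any pwo set. Brignall and Vatter~\cite{bv} give an account of this notion for permutation classes, that is, sets of permutations closed downward under pattern containment.

A standard way to combine permutation classes is to place them in a matrix $\M$. The grid class $\grid(\M)$ consists of the permutations whose plots can be divided into cells lying in the corresponding entries of $\M$. For monotone entries, Murphy and Vatter~\cite{mv} proved that $\grid(\M)$ is pwo exactly when the graph of $\M$ is a forest. Brignall~\cite{b12} also allowed entries that are not monotone griddable, provided they have finitely many simple permutations; each tree may then contain at most one such entry. Later, Brignall~\cite{b24} characterised lwqo for the juxtaposition of two arbitrary classes, and anticipated that the method would extend to larger matrices. He asked for a characterisation of unlabelled pwo, which remained open even for juxtapositions. The difficulty lies in the entries that are pwo but not lwqo.

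We settle the problem for all matrices. Let $G_\M$ be the bipartite graph whose vertices are the rows and columns of $\M$ and whose edges are the cells with infinite entries. A cell is \emph{tame at its row} if its members can be cut by a bounded number of vertical lines into monotone pieces, and \emph{tame at its column} if the same can be done by horizontal lines. Otherwise it is \emph{wild} at that row or column. A path $S_0S_1\cdots S_\ell$ in $G_\M$ with $\ell\geq2$ is \emph{wild} if its first cell is wild at $S_1$ and its last cell is wild at $S_{\ell-1}$.

The \emph{room} of a cell is the largest total number of points, possibly $\infty$, that the other cells of its row and column can hold. A class is \emph{$(a,b)$-pwo} if its members, equipped in all possible ways with $a$ horizontal and $b$ vertical lines, are pwo under embeddings that respect the lines.

\begin{theorem}\label{thm-main}
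Let $\M$ be any matrix of permutation classes. Then $\grid(\M)$ is pwo if and only if
\begin{enumerate}
\item[(i)] $G_\M$ is a forest with no wild path;
\item[(ii)] every infinite entry with room at least $2$ is lwqo; and
\item[(iii)] every infinite entry with room $0$ is pwo, and every infinite entry with room $1$ is $(1,0)$-pwo or $(0,1)$-pwo, according as the extra point lies in its row or its column.
\end{enumerate}
Moreover, $\grid(\M)$ is lwqo if and only if (i) holds and every entry is lwqo.
\end{theorem}

Some condition like (iii) is unavoidable, since every class is the grid class of a $1\times1$ matrix. It is vacuous when each infinite entry shares a row or column with another, and then pwo and lwqo coincide for $\grid(\M)$. In particular, the juxtaposition of two infinite classes is pwo if and only if both are lwqo and at least one is tame at their common row. The main theorem of~\cite{b12} is also a special case. Indeed, monotone classes are tame in both directions, classes that are not monotone griddable are wild in both, and classes with finitely many simple permutations are lwqo~\cite{bv}.

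Most of the work goes into the necessity of (ii). It rests on the following result, whose last condition is defined in Section~\ref{sec-def}.

\begin{theorem}\label{thm-lines}
Let $a,b\geq0$ be integers with $a+b\geq2$. For a permutation class $\C$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\C$ is lwqo;
\item[(2)] $\C$ is $(a,b)$-pwo;
\item[(3)] $\C$ has bounded pins and does not have long paths.
\end{enumerate}
\end{theorem}

Bevan, Brignall and Ru\v{s}kuc~\cite{bbr} gave a criterion of the same kind as (3) for subclasses of monotone grid classes with at most one cycle in each component. For hereditary classes of graphs, the theorems of Dumas and Lopez~\cite{dl} and of Duron, M\"ahlmann and Toru\'nczyk~\cite{dmt} together prove Pouzet's conjecture that two labels suffice to detect lwqo. There the labels may be assigned to the vertices freely, whereas two lines produce only very special labellings. We do not use these theorems, but we follow their plan of first bounding a width parameter and then treating classes of bounded width.

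Section~\ref{sec-def} contains the definitions, and Section~\ref{sec-pwo} shows that the conditions of Theorem~\ref{thm-main} are sufficient. Section~\ref{sec-reduce} reduces their necessity to Theorem~\ref{thm-lines}. We prove that (2) implies (3) in Section~\ref{sec-antichains}, and that (3) implies (1) in Section~\ref{sec-structure}.

\section{Definitions}\label{sec-def}

We identify a permutation with any point set order isomorphic to its plot. An \emph{embedding} is an injection that preserves the order by position and the order by value. If the points carry labels from a quasi-order $L$, an embedding must also send each point to one whose label is at least as large. A set of permutations is lwqo if its $L$-labelled members are pwo for every pwo set $L$. We use freely that finite products of pwo sets are pwo, that every infinite sequence in a pwo set has an infinite increasing subsequence, and that the words over a pwo set are pwo under the subword order (Higman's Lemma~\cite{higman}).

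\paragraph{Grid classes.}
A \emph{gridding} of a permutation is a finite set of horizontal and vertical lines avoiding its points. We call the resulting rows and columns \emph{strips}, so that each point lies in exactly two strips. Strips may be empty. An embedding of gridded permutations must keep each point in the corresponding cell. A permutation is \emph{$\M$-gridded} if each cell of its gridding holds a member of the corresponding entry of $\M$, and $\grid(\M)$ is the class of permutations having such a gridding. The \emph{monotone classes} are $\av{21}$ and $\av{12}$. By the Erd\H{o}s--Szekeres Theorem, every infinite class contains one of them.

The next result is stated in~\cite{b12} for the graph whose vertices are the non-empty cells. That graph has a cycle whenever $G_\M$ does, and its components contain the same cells. The case of a cycle is due to Murphy and Vatter~\cite{mv}.

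\begin{theorem}[Brignall~{\cite[Theorem 1.2]{b12}}]\label{thm-brignall}
Suppose all non-empty entries of $\M$ are infinite. If $G_\M$ has a cycle, or a component with two cells that are not monotone griddable, then $\grid(\M)$ is not pwo.
\end{theorem}

Here a class is \emph{monotone griddable} if it lies in the grid class of a matrix with monotone or empty entries. Huczynska and Vatter~\cite{hv} showed that this holds exactly when it contains neither the sum completion $\oplus21$ nor the skew completion $\ominus12$.

\begin{lemma}[see Brignall~\cite{b24}]\label{lem-wild}
A class that is wild at its row contains $\oplus21$, or $\ominus12$, or the grid class formed by one monotone class above another.
\end{lemma}

\begin{proof}
If it contains neither of the first two, grid its members by a fixed monotone matrix and read each from left to right. The number of changes of cell is unbounded, as otherwise the class would be tame. Hence two fixed cells in one column alternate arbitrarily often, and this yields every interleaving of their two monotone classes.
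\end{proof}

\paragraph{Oriented pin sequences.}
An \emph{orientation} of a gridding directs each column leftwards or rightwards, and each row upwards or downwards. This orders the points of each strip. We write $p\to q$, and call this an \emph{arc}, if $p$ precedes $q$ in some strip. This digraph was introduced for monotone grid classes in~\cite{bbr}.

An \emph{oriented pin sequence} is a sequence of distinct points, or \emph{pins}, $p_1,\ldots,p_n$ in an oriented gridding such that
\begin{itemize}
\item $p_{i+1}\to p_i$ for all $i<n$, and
\item if $j\geq i+2$, then $p_i$ precedes $p_j$ in every strip containing both.
\end{itemize}
Thus an arc between pins lowers the index by at most $1$. These sequences are variants of the grid pin sequences of~\cite{b12} and the coils of~\cite{bbr}.

A class $\C$ has \emph{bounded pins} if for each $k$ there is a bound $D(k)$ on the length of the oriented pin sequences, on at most $k$ strips, whose points form a member of $\C$. A shortest directed path between two points is an oriented pin sequence when read backwards. This gives:

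\begin{lemma}\label{lem-distance}
Let $\C$ have bounded pins, and let $\pi\in\C$ have an oriented gridding with at most $k$ strips. If there is a directed path from $p$ to $q$, then there is one with fewer than $D(k)$ arcs.
\end{lemma}

\paragraph{Paths and ladders.}
A \emph{path matrix} of length $\ell$ is a matrix $\N$ with monotone or empty entries such that $G_\N$ is a path $H_0H_1\cdots H_\ell$. A class has \emph{long paths} if it contains $\grid(\N)$ for path matrices of every length. This is the long path property of Jel\'inek, Opler and Pek\'arek~\cite{jop21}.

For $n\geq2$, an \emph{$n$-ladder} over $\N$ is an oriented $\N$-gridded permutation with $n$ points in each cell of the path, given \emph{ranks} $1,\ldots,n$, such that in every strip points of smaller rank precede points of larger rank. Ladders exist for all $n$: orient $H_0,H_1,\ldots$ in turn so that the two strips through each cell order it in the same way.

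\begin{lemma}\label{lem-ladder}
If $\C$ does not have long paths, then there are $\ell$ and $n$ such that $\C$ contains no $n$-ladder over any path matrix of length $\ell$.
\end{lemma}

\begin{proof}
There are finitely many path matrices of each length. So it suffices to show that an $n$-ladder over $\N$ contains every $\N$-gridded permutation $\pi$ with at most $n$ points. We argue as in Vatter and Waton~\cite{vw}.

Give $\pi$ the orientation of the ladder. Suppose it has a directed cycle, and take a shortest one. Let $x$ be a point of the cycle in a cell $H_{i-1}H_i$ with $i$ least. Both strips order this cell in the same way, so both arcs of the cycle at $x$ are witnessed in $H_i$. Then $x$ can be bypassed, a contradiction. Hence the points of $\pi$ can be numbered so that every arc increases the number. Send the $t$th point to the point of rank $t$ in its cell.
\end{proof}

\section{Partially Well Ordered Grid Classes}\label{sec-pwo}

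We first treat a single tree, using the encoding that Brignall~\cite{b24} gave for juxtapositions.

\begin{lemma}\label{lem-tree}
Suppose that $G_\M$ is a tree with no wild path, and that all non-empty entries of $\M$ are infinite and lwqo. Then the $\M$-gridded permutations are lwqo.
\end{lemma}

\begin{proof}
We claim that some cell, the \emph{root}, has the property that every other cell is tame at its end nearer to the root. If no cell is wild at either end, any cell will do. Otherwise, for a cell $c$ that is wild at a strip $S$, let $T(c,S)$ consist of $c$ and the cells in the component of $G_\M-c$ not containing $S$. Choose $T(c,S)$ minimal. Suppose another cell $c'$ is wild at its end $S'$ nearer to $c$. If $c'\notin T(c,S)$, then $c$ and $c'$ are the end cells of a wild path. If $c'\in T(c,S)$, then $T(c',S')\subsetneq T(c,S)$. Both are impossible, so $c$ is a root.

Now use induction on the number of cells, the root alone being lwqo by hypothesis. Take a leaf cell other than the root. By symmetry, assume that it is alone in its column and tame at its row $R$. Given a labelled $\M$-gridded permutation, cut this cell by vertical lines into boundedly many monotone pieces. Add to the label of each of its points the number and direction of its piece. Then delete these points. To each remaining point $x$ of $R$, attach the word of labels, read upwards, of the deleted points for which $x$ is the highest remaining point of $R$ below them. The deleted points with no such $x$ form one further word.

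By induction and Higman's Lemma, these encodings are pwo. An embedding of one encoding in another extends to the deleted points, preserving the labels and the order by value in $R$. The order of the deleted points by position is determined by their values and their extended labels, and no other points share their column. So the extension is an embedding.
\end{proof}

\begin{proposition}\label{prop-suff}
If $\M$ satisfies (i)--(iii), then $\grid(\M)$ is pwo. If $\M$ satisfies (i) and all its entries are lwqo, then $\grid(\M)$ is lwqo.
\end{proposition}

\begin{proof}
Take an infinite sequence of $\M$-gridded permutations, labelled in the second case. Call a point \emph{stray} if its cell has a finite entry. The number of stray points is bounded. Passing to a subsequence, we may assume that they always form the same gridded permutation, and that their labels increase along the sequence. Mark every other point with its position relative to each stray point. There are finitely many marks, and we regard them as incomparable.

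The marked gridded permutations arising in any one component of $G_\M$ are pwo. If its entries are lwqo, this follows from Lemma~\ref{lem-tree}. Otherwise the component is a single cell with room at most $1$. The marks then record at most the side of one line, and (iii) applies. So there are two terms of the sequence such that the earlier embeds in the later in every component. Points of different components share no strip, so their relative order is determined by their cells. The embeddings therefore combine, together with the identity on stray points, into an embedding of the whole permutation.
\end{proof}

\section{From Grid Classes to Single Cells}\label{sec-reduce}

We begin the converse with condition (i). Wild paths are analogues of the bumper-ended paths that govern the width of grid classes~\cite{jop20}, and the refinement below adapts arguments from~\cite{b24,jop20}.

\begin{lemma}\label{lem-graph}
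If $\grid(\M)$ is pwo, then $G_\M$ is a forest with no wild path.
\end{lemma}

\begin{proof}
We may empty any cells we wish, so Theorem~\ref{thm-brignall} excludes cycles. Suppose that $S_0\cdots S_\ell$ is a wild path, and empty all other cells. Shrink its inner cells to monotone classes, and its end cells to classes given by Lemma~\ref{lem-wild} or its transpose.

Split each of $S_1,\ldots,S_{\ell-1}$ into two strips. Replace each inner cell by two copies of itself, placed diagonally or antidiagonally according to its direction. This produces two disjoint paths from the halves of $S_1$ to the halves of $S_{\ell-1}$. If the first cell consists of two monotone classes, it becomes two cells joining $S_0$ to the two halves of $S_1$. If it is $\oplus21$ or $\ominus12$, split $S_0$ as well and replace the cell by two copies of itself, one in each half of $S_1$. Treat the last cell likewise.

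The grid class of the new matrix lies in $\grid(\M)$. Its graph has a cycle, or a component with two cells that are not monotone griddable. This contradicts Theorem~\ref{thm-brignall}.
\end{proof}

Next we show that points in neighbouring cells can play the part of lines. An embedding need not keep such points in their cells, so we must force it to do so.

\begin{lemma}\label{lem-arms}
Let $\grid(\M)$ be pwo, and consider a cell with entry $\C$. If the other cells of its row can hold $a$ points in total, and the other cells of its column can hold $b$ points, where $a$ and $b$ are finite, then $\C$ is $(a,b)$-pwo.
\end{lemma}

\begin{proof}
Call the given cell the \emph{centre}. Fix an $\M$-gridded permutation $E$ consisting of $a+b$ points as in the statement. Its points form up to four \emph{arms}: left of, right of, above and below the centre. Given $\pi\in\C$ with $a$ horizontal and $b$ vertical lines, draw $\pi$ in the centre and add a copy of $E$ with one point on each line.

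Since $\C$ is pwo, it omits some permutation $\sigma$. Treat the non-empty arms in turn as follows. Replace the innermost point of the arm by a tiny copy of $\sigma$. Slide the points of this copy into the centre, innermost first and without changing the relative order of any points, for as long as the centre remains in $\C$. As $\sigma\notin\C$, some point cannot be moved. Keep it as the new innermost point of the arm, and delete the later points of the copy. The result $\pi^+$ lies in $\grid(\M)$. Its arms still form a copy of $E$, whose points divide $\pi$ as the lines did. Moreover, the centre together with the innermost point of any arm is not in $\C$.

Take an infinite sequence of such $\pi_i$. We may assume that the number of points moved in from each side is independent of $i$. There is an embedding $\phi$ of $\pi_i^+$ in $\pi_j^+$ for some $i<j$. For every $r$, only the $r$ rightmost points of $\pi_i^+$ can be sent among the $r$ rightmost points of $\pi_j^+$, and similarly on the other three sides. Hence $\phi$ sends $\pi_i$ into $\pi_j$, and the centre into the centre. It also sends the innermost point of an arm either into the centre or to the corresponding innermost point. The first is impossible, because the centre of $\pi_j^+$ lies in $\C$. The second forces $\phi$ to match the whole arm point by point. So the restriction of $\phi$ to $\pi_i$ respects the lines.
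\end{proof}

\section{Pin Sequences and Antichains}\label{sec-antichains}

In this section we show that two lines detect both obstructions in Theorem~\ref{thm-lines}.

\begin{proposition}\label{prop-pins}
If $\C$ is $(a,b)$-pwo with $a+b=2$, then $\C$ has bounded pins.
\end{proposition}

\begin{proof}
Suppose not, and let $k$ be least such that $\C$ contains arbitrarily long oriented pin sequences on $k$ strips. We may assume that they all use a grid with the same dimensions and orientation. By minimality, there is $L\geq2$ such that any $L$ consecutive pins meet every strip.

Let $\alpha=p_1,\ldots,p_n$ and $\beta=q_1,\ldots,q_{n'}$ be two of these sequences, and let $p_i\mapsto q_{f(i)}$ be an embedding of the ungridded permutations. We claim that there is a constant $K$, depending only on $k$ and $L$, such that $p_i$ and $q_{f(i)}$ lie in corresponding cells whenever $K<i\leq n-K$. To prove this, we declare certain indices \emph{exceptional}.

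First, suppose that the images of the pins in a strip $S$ are separated by a grid line of $\beta$ parallel to $S$. This divides the pins of $S$ into an earlier and a later part. Let $m$ be the largest index in the earlier part. All indices in the later part are at least $m-1$. Declare $m-1$ and $m$ exceptional. Then no interval of unexceptional indices meets both parts. This step concerns at most $2k^2$ indices.

Second, call a pin \emph{mixed} if exactly one of its two strips has the same direction as the parallel strip containing its image. Suppose that $p_i$ and $p_j$ are mixed, that $j\geq i+2$, that they share a cell, and that their images share a cell. Then the images are joined by arcs in both directions, so $|f(i)-f(j)|=1$. Each pair of cells therefore accounts for at most two mixed pins of each parity, and there are at most $4k^4$ mixed pins. Declare their indices exceptional.

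Let $J$ be an interval of $2L$ unexceptional indices. The pins of $J$ in any strip $S$ are sent into a single parallel strip $g(S)$. The map $g$ weakly preserves the order of the columns and of the rows. Consecutive pins share a strip and no pin of $J$ is mixed, so $g$ either preserves the directions of all strips or reverses them all. Hence directed cycles on $J$ are sent to directed cycles, possibly traversed backwards.

The first pin $p_i$ of $J$ shares a strip with some $p_j$ with $j\in J$ and $j\geq i+L$. So $p_j\to p_{j-1}\to\cdots\to p_i\to p_j$ is a cycle with more than $L$ points. An arc lowers the index by at most $1$, so the indices on any directed cycle of $\beta$ form an interval. The image of our cycle therefore meets every strip. Thus $g$ is surjective, and so it is the identity.

For a suitable $K$, there is such an interval $J$ among the first $K-1$ indices, and another among the last $K-1$. If $K<i\leq n-K$, then in each of its strips $p_i$ lies between a pin from the first interval and a pin from the second. Both of these are sent to the corresponding strip of $\beta$, and hence so is $p_i$. This proves the claim.

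Put $u=K+1$ and $v=n-K$, and assume $u<v$. For $u\leq i<v$ the arc $p_{i+1}\to p_i$ is preserved, so $f(i+1)\leq f(i)+1$. Therefore
\[
f(v)-f(u)\leq v-u.
\]
Now forget the gridding and equip each sequence with two lines, $a$ of them horizontal and $b$ vertical. Draw one immediately after $p_u$ in its row or column, and the other immediately before $p_v$. Restrict to infinitely many sequences in which the cells of these two pins, and the arrangement of the two lines, are the same. If an embedding of $\alpha$ in $\beta$ respects the lines, then $q_{f(u)}$ equals or precedes $q_u$, and $q_{n'-K}$ equals or precedes $q_{f(v)}$. So $f(u)\leq u+1$ and $f(v)\geq n'-K-1$, and the displayed inequality gives $n'\leq n+2$. Sequences whose lengths differ pairwise by at least $3$ thus form an infinite antichain, a contradiction.
\end{proof}

For long paths we need to know how ladders embed in one another. The next lemma parallels the argument used for patterns in graphs in~\cite{dmt}.

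\begin{lemma}\label{lem-rigid}
Let $\N$ and $\N'$ be path matrices, where $\N$ has strips $H_0,\ldots,H_\ell$ and $H_0$ is a row. Suppose that a $4^{\ell+2}$-ladder over $\N$ embeds, as an ungridded permutation, in an $\N'$-gridded permutation, and that the points of $H_0$ are sent into at most two rows. Then there is an isomorphism $\psi$ from $G_\N$ onto a subpath of $G_{\N'}$ such that some point of each $H_i$ is sent into $\psi(H_i)$. It preserves the order of the rows, the order of the columns and the entries of the cells.
\end{lemma}

\begin{proof}
Say that $H_i$ is \emph{settled} on an interval $I$ of ranks if all its points with ranks in $I$ are sent into one parallel strip $\psi(H_i)$. The row $H_0$ is settled on an interval containing at least half of the ranks.

Suppose that $H_i$ is settled on $I$. The points of the cell $H_iH_{i+1}$ with ranks in $I$ are sent into at most two cells of $\psi(H_i)$, and the ranks sent to each form an interval. Take the larger interval and remove its two ends. Each point of $H_{i+1}$ with one of the remaining ranks lies between two points that are sent into the same strip. So $H_{i+1}$ is settled on a subinterval of $I$ of size at least $|I|/2-2$. This is at least $|I|/4$ when $|I|\geq8$. In the end, all strips are settled on a common interval with at least two ranks, and $\psi$ is a graph homomorphism.

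On these ranks, the two cells of an inner strip $H_i$ are interleaved in one coordinate and separated in the other. Their union is not monotone, so $\psi(H_{i-1})\neq\psi(H_{i+1})$. Hence $\psi$ is an isomorphism onto a subpath. It preserves the orders and the entries because the embedding preserves the relative order of points.
\end{proof}

\begin{proposition}\label{prop-paths}
If $\C$ is $(1,0)$-pwo and has long paths, then $\C$ does not have bounded pins.
\end{proposition}

\begin{proof}
A \emph{route} is a path matrix $\N$ with $\grid(\N)\subseteq\C$, with its strips listed as $H_0,\ldots,H_\ell$ so that $H_0$ is a row. It is specified by the order of its rows, the order of its columns, and its entries. An \emph{infinite route} consists of the same data for $H_0,H_1,\ldots$, with every finite initial segment a route. A segment of a route that starts at a row, read in either direction, is again a route. We shall find a periodic infinite route, and then find pin sequences in it.

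Call a finite route an \emph{arch} if its two ends are its two lowest rows. Over each arch of length $\ell$ take a $4^{\ell+2}$-ladder, and draw a line just above these two rows. By Lemma~\ref{lem-rigid}, one such ladder can embed in another, respecting the line, only if the arches have the same length. So there is a bound $K$ on the length of an arch.

Call a route \emph{grounded} if $H_0$ is its lowest row. There are arbitrarily long grounded routes: start at the lowest row of a long route and proceed to the farther end. Take ladders as before, now with the line just above $H_0$. By Lemma~\ref{lem-rigid}, one can embed in another only if the first route is an initial segment of the second. So the finite grounded routes, ordered by initial segments and with a root adjoined, form an infinite, finitely branching tree with no infinite antichain. Such a tree has an infinite branch. It has only finitely many, since otherwise infinitely many would split off from a single branch at different heights, giving an antichain. Thus the number of infinite grounded routes is finite and non-zero.

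Fix one of them, and let $m>0$ be even. Let $H_i$ be the lowest row with index in $[m,m+K]$. We claim that no later row is lower. Otherwise, let $j>m+K$ be least with $H_j$ below $H_i$, and let $j'<m$ be greatest with $H_{j'}$ below $H_i$; the latter exists as the route is grounded. Then $H_{j'},\ldots,H_j$ is an arch of length greater than $K$, which is impossible. Hence infinitely many tails of our route are grounded, and two of them coincide. We obtain an infinite route invariant under the shift $i\mapsto i+s$ for some even $s>0$.

Represent its rows by distinct numbers in $(0,1)$ in the correct order, and likewise its columns. By periodicity, each residue class of indices modulo $s$ gives a monotone sequence. Group together those classes of the same parity that approach the same limit from the same side. After we discard an initial part of the route, different groups of the same parity occupy disjoint intervals. Use the groups as the strips of a coarser gridding, each directed towards its limit. There are at most $s$ of them. There is also a constant $c$ such that $H_i$ precedes $H_j$ whenever they lie in one group and $j\geq i+c$. This holds for the first $s$ values of $i$ by convergence, and then for all $i$ by periodicity.

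For any $n$, choose one point $x_i$ in each cell $H_{i-1}H_i$ with $1\leq i\leq n$. Place them so that, within $H_i$, the point $x_{i+1}$ precedes $x_i$ in the direction of the coarser gridding. These points form a member of $\C$, and $x_n\to\cdots\to x_1$. Every arc $x_j\to x_i$ has $j\leq i+c$, so every directed path from $x_n$ to $x_1$ has at least $(n-1)/c$ arcs. By Lemma~\ref{lem-distance}, $\C$ does not have bounded pins.
\end{proof}

\section{Classes Without Long Pins or Paths}\label{sec-structure}

Throughout this section, until the final two proofs, $\C$ has bounded pins and does not have long paths. In particular it omits some permutation. Our aim is to show that $\C$ is lwqo.

For a set $X$ of points of $\pi$, a \emph{horizontal run} of $X$ is a maximal subset of $X$ that is consecutive in $\pi$ by position. A \emph{vertical run} is defined in the same way by value. The \emph{width} $w(X)$ is the total number of runs of both kinds. We shall decompose the members of $\C$ into sets of bounded width, starting from the following observation.

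\begin{lemma}[after Guillemot and Marx~\cite{gm}]\label{lem-gm}
There is a constant $d$ such that every non-empty $\pi\in\C$ has a sequence of griddings with the following properties. The first has no lines, each later one adds a single line, the last has exactly one point in each strip, and every strip of every gridding has at most $d$ non-empty cells.
\end{lemma}

\begin{proof}
Since $\C$ omits a permutation, the Marcus--Tardos Theorem~\cite{mt} gives an integer $c\geq1$ such that a gridding of a member of $\C$ with at most $N$ rows and $N$ columns has at most $cN$ non-empty cells. Put $d=3c$. Start from the finest gridding, and repeatedly merge two adjacent parallel strips having at most $d$ non-empty cells between them. This maintains the bound on every strip. Suppose the process stops when the larger dimension is $N\geq2$. Then there are more than $d\lfloor N/2\rfloor\geq cN$ non-empty cells, a contradiction.
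\end{proof}

The next lemma plays the role of the separator lemma of~\cite{dmt}.

\begin{lemma}\label{lem-split}
There are positive integers $k$ and $m$ such that, for every set $W$ of at least $m$ points of any $\pi\in\C$, some $Y\subseteq\pi$ has $w(Y)\leq k$, $|W\cap Y|\geq2k$ and $|W\setminus Y|\geq2k$.
\end{lemma}

\begin{proof}
Take $\ell$ and $n\geq2$ from Lemma~\ref{lem-ladder}, and $d$ from Lemma~\ref{lem-gm}. Put
\[
B=1+d+\cdots+d^{\ell+1},\qquad k=2B,\qquad D=D(k),\qquad g=2D+2k.
\]
We choose $N$ large in terms of these constants, and then $m$ large in terms of $N$, as required by the two uses of Ramsey's Theorem below.

\emph{Nested strips.} Follow a column $Q$ through the griddings of Lemma~\ref{lem-gm}. Whenever it is divided, keep a part containing at least half of its points of $W$. Then $|W\cap Q|$ takes at least $\log_2m$ values. Retain one gridding for each value.

In each retained gridding, form the graph whose vertices are the strips and whose edges are the non-empty cells. At most $B$ strips lie within distance $\ell+1$ of $Q$. Number them, beginning with $Q$. Each strip of a later gridding lies in a parallel strip of an earlier one. This inclusion is a graph homomorphism taking $Q$ to $Q$, so it takes numbered strips to numbered strips. Colour each pair of griddings by the resulting map on numbers, together with the distances from $Q$ of the numbered strips in both.

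Ramsey's Theorem gives griddings, which we index by $0,\ldots,N$, with all pairs of the same colour. Write $S_u(i)$ for strip number $u$ in gridding $i$. Its distance $\delta(u)$ from $S_1(i)$ is independent of $i$, and there is a map $e$ with
\[
S_u(j)\subseteq S_{e(u)}(i)\qquad\text{whenever }i<j.
\]
Composing inclusions shows that $e\circ e=e$. So the image $F$ of $e$ is its set of fixed points, and $1\in F$. For $u\in F$ we have $S_u(0)\supseteq\cdots\supseteq S_u(N)$.

For each $u\in F$, divide $S_u(0)$ into two \emph{halves} by a line running inside $S_u(N)$, and direct both halves towards this line. There are at most $k$ halves. If $H$ is a half of $S_u(0)$, put $\delta(H)=\delta(u)$. Define the \emph{depth} $h_H(p)$ of a point $p\in H$ to be the largest $i$ with $p\in S_u(i)$. Depth is non-decreasing along $H$. If two halves share a point, their values of $\delta$ differ by at most $1$. Furthermore:
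\begin{itemize}
\item[(A)] If $\delta(H)\leq\ell$ and $h_H(p)=i\geq1$, then $p$ also lies in a perpendicular half, at depth at least $i-1$.
\end{itemize}
Indeed, the perpendicular strip through $p$ in gridding $i$ is some numbered strip $S_v(i)$, and this lies in $S_{e(v)}(i-1)$.

Call a point \emph{inner} if it lies in a column half and a row half, both with $\delta\leq\ell$. By (A), its two depths differ by at most $1$. Write $h(p)$ for its depth in its column half.

\emph{A closed family of halves.} For $i<j$, let $\Delta_{ij}$ be the graph on the halves in which two halves are adjacent if they share an inner point $p$ with $i\leq h(p)<j$. By Ramsey's Theorem, there are multiples $i_0<\cdots<i_{2n}$ of $g$ in $[0,N]$ such that every pair of them gives the same graph $\Delta$.

The graph $\Delta$ has no path of length $\ell$. Otherwise, for each edge of the path and each $t\in\{1,\ldots,n\}$, choose a point of that cell with $i_{2t-2}\leq h<i_{2t-1}$, and give it rank $t$. In every half, points of smaller rank then have smaller depth. So the chosen points form an $n$-ladder in $\C$, contrary to Lemma~\ref{lem-ladder}.

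Let $\mathcal K$ be the set of halves connected in $\Delta$ to a half of $S_1(0)$. All of them have $\delta\leq\ell-1$. Let $Z$ be the set of inner points that lie in a half from $\mathcal K$ and have $i_0\leq h<i_{2n}$. By the definition of $\Delta$, both halves through a point of $Z$ belong to $\mathcal K$. By (A):
\begin{itemize}
\item[(B)] If $H\in\mathcal K$ and $i_0+1\leq h_H(p)\leq i_{2n}-2$, then $p\in Z$.
\end{itemize}

\emph{The set $Y$.} The halves give an oriented gridding of $Z$ with at most $k$ strips, in which an arc lowers $h$ by at most $2$. Let $Y_i$ consist of the points of $Z$ with $h\geq i$, together with all points reachable from them within $Z$. By Lemma~\ref{lem-distance}, $h\geq i-2D$ on $Y_i$. Also, $Y_i\cap H$ is a final segment of $Z\cap H$ for each $H\in\mathcal K$.

Put $Y=Y_{i_1}\setminus Y_{i_2}$. Then $Y\cap H$ is consecutive in $Z\cap H$, and its points have depths between $i_1-2D-1$ and $i_2$. Any point of $H$ between two of them has depth in the same range, so it lies in $Z$ by (B), and hence in $Y$. Thus each $Y\cap H$ is consecutive in $\pi$, and $w(Y)\leq|\mathcal K|\leq k$.

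Finally, for each $i<N$ there is a point of $W$ in $S_1(i)\setminus S_1(i+1)$, and it has depth $i$ in its column half. It belongs to $Y$ if $i_1\leq i<i_2-2D$, and it does not if $i_2\leq i<i_3$. Each range contains at least $2k$ values.
\end{proof}

A \emph{decomposition} of $\pi$ is a rooted binary tree whose nodes are non-empty subsets of $\pi$. The root is $\pi$, the leaves are singletons, and every node that is not a leaf is the disjoint union of its two children. It is \emph{linked} if, for all nodes $X\subseteq X'$, the least width of a set $Y$ with $X\subseteq Y\subseteq X'$ is attained by a node.

\begin{lemma}\label{lem-width}
There is a constant $\omega$ such that every non-empty $\pi\in\C$ has a linked decomposition whose nodes have width at most $\omega$.
\end{lemma}

\begin{proof}
Add a vertex $\infty$ to the points of $\pi$. Form a $4$-regular multigraph from two cycles through $\infty$, one visiting the points in order of position and the other in order of value. Let $\partial(X)$ be the number of edges leaving a set $X$. This function is symmetric and submodular, and $\partial(X)=2w(X)$ for $X\subseteq\pi$.

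Take $k$ and $m$ from Lemma~\ref{lem-split}. We claim that any $X\subseteq\pi$ with $|X|\geq2$ and $\partial(X)\leq4m+4$ splits into two non-empty sets obeying the same bound. If $\partial(X)\leq4m$, split off any point. Otherwise, the set $W$ of points of $X$ with a neighbour outside $X$ has at least $m$ elements. Take $Y$ from Lemma~\ref{lem-split}. An edge leaving $X\cap Y$ either leaves $X$ from a point of $Y$, or leaves $Y$. Hence
\[
\partial(X\cap Y)\leq\partial(X)-|W\setminus Y|+\partial(Y)\leq\partial(X),
\]
and similarly $\partial(X\setminus Y)\leq\partial(X)$. This proves the claim.

Starting from $\partial(\pi)=4$, we obtain a decomposition with $\partial\leq4m+4$ at every node. With $\infty$ attached above the root, this is a branch-decomposition of $\partial$. Geelen, Gerards and Whittle~\cite[(2.1)]{ggw} proved that an integer-valued symmetric submodular function of branch-width $n$ has a linked branch-decomposition of width $n$. Rooting one at the leaf $\infty$ gives a linked decomposition in our sense, with $\omega=2m+2$.
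\end{proof}

If $X\subseteq X'$, then each run of $X$ lies in a run of $X'$ of the same kind. Call the inclusion \emph{straight} if this map between runs is a bijection.

\begin{lemma}\label{lem-straight}
For each $k$ there is a bound on the length of chains $X_0\subset\cdots\subset X_N$ in members of $\C$ such that every $X_i$ has width $k$, every set between $X_0$ and $X_N$ has width at least $k$, and no inclusion $X_i\subset X_{i+1}$ is straight.
\end{lemma}

\begin{proof}
Put $D=D(3k+2)$, and number the runs of each $X_i$ from $1$ to $k$. The map on runs is not injective for $X_i\subset X_{i+1}$, so it is not injective for any $X_i\subset X_j$ with $i<j$. If $N$ is large, Ramsey's Theorem gives a subchain, which we rename $X_0\subset\cdots\subset X_{D+1}$, on which all these maps equal a single map $e$. Then $e\circ e=e$, and the image $F$ of $e$ has fewer than $k$ elements. Write $R_u(i)$ for run number $u$ of $X_i$. For $u\in F$ these runs increase with $i$, and every run of $X_i$ lies in some $R_u(i+1)$ with $u\in F$.

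For each $u\in F$, take a column or row, as appropriate, containing exactly the points of $R_u(D+1)$. Divide it into two halves by a line passing next to a point of $R_u(0)$, and direct both halves away from this line. Direct the remaining strips arbitrarily. This is an oriented gridding of $\pi$ with at most $3k+2$ strips.

Suppose that $p\to q$ and $q\in X_i$, where $i\leq D$. The strip witnessing the arc is a half belonging to some $u\in F$ with $q\in R_u(i+1)$. This run is consecutive, and it contains both $q$ and a point next to the dividing line. So it contains $p$, and therefore $p\in X_{i+1}$.

Let $Y$ consist of $X_0$ and all points from which $X_0$ can be reached. By Lemma~\ref{lem-distance}, $X_0\subseteq Y\subseteq X_D$. So both strips through any point of $Y$ are halves. Moreover, $Y$ meets each half in an initial segment, and so it meets each pair of halves in a consecutive set. Thus $w(Y)\leq|F|<k$, a contradiction.
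\end{proof}

The last ingredient is a form of the lemma on trees of Robertson and Seymour~\cite{rs}. We state it for nodes, which correspond to the edges in~\cite{ggw}.

\begin{lemma}[Geelen, Gerards and Whittle~{\cite[(3.2)]{ggw}}]\label{lem-trees}
Take a countable family of finite rooted trees in which every non-leaf has a left and a right child. Let $\lambda$ map their nodes to a finite linear order. Let $\preceq$ be a quasi-order on the nodes with no infinite strictly descending chain. Suppose that $X\preceq X'$ whenever $X'$ is an ancestor of $X$ and $\lambda(X)=\lambda(X')\leq\lambda(X'')$ for all nodes $X''$ between them. If the leaves are pwo and the roots are not, then there is an infinite antichain of non-leaves $X_1,X_2,\ldots$ whose left children form an increasing sequence, as do their right children.
\end{lemma}

\begin{proposition}\label{prop-lwqo}
A class $\C$ that has bounded pins and does not have long paths is lwqo.
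\end{proposition}

\begin{proof}
Take an infinite sequence of non-empty members of $\C$, labelled from a pwo set, and decompose each by Lemma~\ref{lem-width}. Regard each node as a labelled gridded permutation whose columns are its horizontal runs and whose rows are its vertical runs. Write $X\preceq X'$ if these griddings have the same dimensions and $X$ has a labelled gridded embedding in $X'$. There is no infinite strictly descending chain, the leaves are pwo, and a straight inclusion $X\subseteq X'$ gives $X\preceq X'$.

For a node $X$, let $t(X)$ be the largest $N$ for which some chain of nodes $X=X_0\subset\cdots\subset X_N$ has the following properties: all its members have width $w(X)$, no node between $X_0$ and $X_N$ has smaller width, and none of its $N$ inclusions is straight. The decompositions are linked, so Lemma~\ref{lem-straight} bounds $t$. Put $\lambda(X)=(w(X),t(X))$, ordered lexicographically. Suppose that $X\subset X'$ and that $\lambda(X)=\lambda(X')\leq\lambda(X'')$ for all nodes between them. Then the inclusion is straight, since otherwise prefixing $X$ to a chain for $X'$ would give $t(X)>t(X')$. Hence Lemma~\ref{lem-trees} applies.

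Suppose that the roots are not pwo, and take the antichain $X_1,X_2,\ldots$ that it provides. For each $X_i$, record the order in which the horizontal runs of its two children occur, and which run of $X_i$ contains each of them. Record the same for vertical runs. The widths are bounded, so some $X_i$ and $X_j$ with $i<j$ have equal records. The record determines the relative order of any two points in different children from the runs containing them. So the embeddings between the left children and between the right children combine to give $X_i\preceq X_j$, a contradiction. Thus the roots are pwo, and on roots $\preceq$ is labelled containment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lines}]
Labelling each point by its cell shows that (1) implies (2). Assume (2). Condition (3) is invariant under taking inverses, so we may suppose that $a\geq1$. An $(a,b)$-pwo class remains so when $a$ or $b$ is decreased. Hence $\C$ has bounded pins by Proposition~\ref{prop-pins}, and then it does not have long paths by Proposition~\ref{prop-paths}. Finally, (3) implies (1) by Proposition~\ref{prop-lwqo}.
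\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Sufficiency in both statements is Proposition~\ref{prop-suff}. If $\grid(\M)$ is pwo, then (i) holds by Lemma~\ref{lem-graph}, (iii) holds by Lemma~\ref{lem-arms}, and (ii) holds by Lemma~\ref{lem-arms} and Theorem~\ref{thm-lines}. If $\grid(\M)$ is lwqo, then (i) holds because it is pwo, and every entry is lwqo because it is a subclass.
\end{proof}

\section{Concluding Remarks}

\paragraph{One line is not enough.}
Brignall~\cite{b24} observed that one extra point sometimes destroys pwo, and that sometimes two are needed. Theorem~\ref{thm-main} shows that two always suffice unless the class is lwqo. To see that the thresholds in our theorems are sharp, take the finite patterns of the two-way infinite increasing oscillation, whose inversion graph is a path. This class is not lwqo, since segments of the path with marked ends form an antichain. However, it is $(1,0)$-pwo. Each member is a direct sum of segments, and a horizontal line meets at most one summand. Up to finitely many choices, an uncut segment is determined by its length, and a cut segment by how far it extends on either side of the line. So Higman's Lemma applies.

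\paragraph{Finite bases.}
Every lwqo class is finitely based~\cite{bv}. Hence a pwo grid class in which every infinite entry has room at least $2$ is finitely based, and so are all its subclasses. In particular, there are only countably many such grid classes.

\paragraph{Decidability.}
Brignall~\cite{b12} asked whether one can decide if a matrix of pwo classes has a pwo grid class. We have not settled this. When the entries are given by finite bases, condition (i) is decidable. Indeed, a class is wild at its row exactly when it contains one of the six classes of Lemma~\ref{lem-wild}, and it contains such a class exactly when none of its basis elements lies in it. So the answer is positive for lwqo entries. When all non-empty entries are infinite, Theorem~\ref{thm-main} makes the problem equivalent to the following one, which is already the case of the matrix $(\C\ \ \av{21})$.

\begin{question}
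Is it decidable whether a pwo class, given by a finite basis, is lwqo?
\end{question}

\end{document}
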